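\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[The polygonal P\'olya--Szeg\H{o} conjecture for the $p$-Laplacian]{Mixed Problems on Right Triangles and the Polygonal P\'olya--Szeg\H{o} Conjecture for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the polygonal P\'olya--Szeg\H{o} conjecture for the $p$-Laplacian. For every $1<p<\infty$ and $N\ge3$, among simple polygons of given area with at most $N$ sides, the regular $N$-gon is the unique maximizer of the $p$-torsional rigidity and the unique minimizer of the first Dirichlet eigenvalue. It is also the unique minimizer of each intermediate Poincar\'e--Sobolev constant $\lambda_{p,q}$, $1\le q\le p$. In particular, these quantities are strictly monotone along the regular polygons. The case $p=2$ was settled recently.

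The proof rests on two results for mixed Dirichlet--Neumann problems. The normalized energy of a right triangle is strictly convex in its angle; this comes from counting nodal domains on a cone. Among convex cells of given opening, the isosceles triangle is optimal; this comes from a pair of mirror-image perturbations. No conformal map or numerical estimate is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the polygonal P\'olya--Szeg\H{o} conjecture in its nonlinear form. Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $1\le q\le p$. For a bounded domain $\Omega\subset\mathbb R^2$, let
\[
\lambda_{p,q}(\Omega)=\min_{0\ne u\in W^{1,p}_0(\Omega)}\frac{\int_\Omega|\nabla u|^p}{\bigl(\int_\Omega|u|^q\bigr)^{p/q}} .
\]
Then $\lambda_{p,p}$ is the first Dirichlet eigenvalue of the $p$-Laplacian. At the other endpoint, $\lambda_{p,1}=T_p^{1-p}$, where $T_p(\Omega)=\int_\Omega u$ is the $p$-torsional rigidity and
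\[
-\Delta_pu=1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
P\'olya and Szeg\H{o} \cite{PS} conjectured, for $p=2$, that the regular $N$-gon $P_N$ has the largest torsional rigidity and the smallest first eigenvalue among $N$-gons of the same area. They proved this for $N=3,4$ by Steiner symmetrization.

The linear problem was solved during 2026. Dahne--G\'omez-Serrano--Pech-Alberich \cite{DGP} and Gui--Hu--Li--Zhang \cite{GHLZ} proved that, at fixed area, $\lambda_{2,2}(P_N)$ and $T_2(P_N)$, respectively, are strictly monotone in $N$. Gui--Hu--Li \cite{GHL} then treated torsion for tangential polygons, Cheng--Gui--Hu--Li \cite{CGHL} treated the eigenvalue for convex polygons with many sides, and Bogosel--Bucur--Fragal\`a \cite{BBF1} proved local maximality for torsion. Finally, Wang \cite{Wang} proved the conjecture for $\lambda_{2,q}$, $1\le q\le2$. An independent proof for torsion is due to Bogosel--Bucur--Fragal\`a \cite{BBF2}, and another proof for the eigenvalue is due to Li \cite{Li}. These proofs use conformal maps, quadratic flux bounds or linear spectral theory.

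Much less is known for $p\ne2$. Steiner symmetrization still handles $N=3,4$. Fragal\`a--Gazzola--Lamboley \cite{FGL} obtained a partial result for the $p$-torsion of sufficiently asymmetric convex polygons, and Bucur--Fragal\`a \cite{BF} solved the limiting case $p=1$, the Cheeger constant. Our main result covers all $p$.

\begin{theorem}[Polygonal P\'olya--Szeg\H{o} inequality]\label{thm:main}
Let $1<p<\infty$, $1\le q\le p$ and $N\ge3$. If $\Omega$ is a simple polygon, not necessarily convex, with at most $N$ sides and $|\Omega|=|P_N|$, then
\[
\lambda_{p,q}(\Omega)\ge\lambda_{p,q}(P_N),
\]
with equality if and only if $\Omega$ is congruent to $P_N$.
\end{theorem}

Since $P_N$ has at most $N+1$ sides, we obtain the following extension of the monotonicity theorem of \cite{GHLZ}, which is the case $(p,q)=(2,1)$.

\begin{corollary}
If $|P_N|=\pi$ for all $N$, then $\lambda_{p,q}(P_{N+1})<\lambda_{p,q}(P_N)$ for $N\ge3$. In particular, $T_p(P_{N+1})>T_p(P_N)$ for every $1<p<\infty$.
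\end{corollary}

As in \cite{GHLZ}, the link with regular polygons is a mixed problem on a right triangle. Let $Q$ be a simple polygon whose \emph{Dirichlet part} $\Gamma\subset\partial Q$ is a finite union of closed segments. Write $\langle\cdot\rangle_Q$ for the mean over $Q$, and put
\[
\mu(Q)=\min_{\substack{0\ne u\in W^{1,p}(Q)\\ u=0\text{ on }\Gamma}}
\frac{\langle|\nabla u|^p\rangle_Q^{2/p}}{\langle|u|^q\rangle_Q^{2/q}},
\qquad G(Q)=|Q|\,\mu(Q).
\]
The quantity $G$ is invariant under similarities. When $\Gamma=\partial Q$,
\[
G(Q)=|Q|^{2\kappa}\lambda_{p,q}(Q)^{2/p},\qquad \kappa:=\tfrac12-\tfrac1p+\tfrac1q>0 .
\]
For $0<\theta<\pi/2$, let $\Delta_\theta$ be the triangle with vertices
\[
O=(0,0),\qquad H=(a,0),\qquad A=(a,a\tan\theta),
\]
and Dirichlet part $HA$. Put $g(\theta)=G(\Delta_\theta)$. Reflection gives the cell relation
\begin{equation}\label{eq:cell}
G(P_N)=2N\,g(\pi/N).
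\end{equation}
For $p=2$ and $q=1,2$, it is shown in \cite{GHLZ} that $g$ is increasing. We need convexity.

\begin{theorem}[Convexity of the normalized mixed cell]\label{thm:convex}
The function $g$ is of class $C^1$, strictly increasing and strictly convex on $(0,\pi/2)$, and $g(0+)=0$.
\end{theorem}

The proof compares the solutions for two different angles on a common cone, where the Sturm--Hurwitz theorem determines the nodal pattern of their difference. The idea of counting sign changes between two periodic extremals comes from the theory of optimal quadrature \cite{Zh}. We also use the following sign property. It is a nonlinear version, in non-strict form, of the sign results in \cite{GHLZ}; see also \cite{JN}.

\begin{proposition}[Directional sign]\label{prop:sign}
Let $0<\theta<\pi/2$, $a>0$, $n_1>0$ and $n_2\ge0$. On the triangle
\[
\Delta=\{0<y<x\tan\theta,\ n_1x+n_2y<a\},
\]
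with Dirichlet part on the line $n_1x+n_2y=a$, the positive minimizer satisfies $u_x\le0$ and $u_y\le0$.
\end{proposition}

A \emph{cell} is a convex polygon whose Dirichlet part is one side, the \emph{base}, and whose base angles $\beta,\gamma$ satisfy $\alpha:=\pi-\beta-\gamma>0$. We call $\alpha$ the \emph{opening}.

\begin{theorem}[Comparison of a cell with a triangle]\label{thm:cell}
Every cell of opening $\alpha$ satisfies $G(Q)\ge2g(\alpha/2)$. Equality holds for the isosceles triangle, and it can hold only if $\beta=\gamma$.
\end{theorem}

We show that an extremal cell can be improved unless it is a triangle. To do so we perturb it in two mirror-image ways, so that all changes cancel except at the vertices. This is close in spirit to Dubinin's dissymmetrization \cite{Dub}.

The scheme that combines a partition into cells, a cell comparison and angular convexity is due to \cite{BBF1,BBF2,Wang,Li}, and it goes back to the work of Solynin--Zalgaller on logarithmic capacity \cite{SZ}. For $p=2$, Theorems~\ref{thm:convex} and~\ref{thm:cell} are in \cite{Wang}, and for torsion also in \cite{BBF1,BBF2}. What is new here is their validity for all $p$, and their proofs, which are also new for $p=2$. We do not treat $q>p$, where the comparison principle used in Section~\ref{sec:convex} fails.

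Section~\ref{sec:sign} collects preliminaries and proves Proposition~\ref{prop:sign}. Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}, and Section~\ref{sec:cells} proves Theorem~\ref{thm:cell}. Section~\ref{sec:polygons} constructs the partition and proves Theorem~\ref{thm:main}.

\section{A directional sign lemma and the first variation}\label{sec:sign}

\subsection{Preliminaries}
We use the following standard facts.

\smallskip\noindent(P1) The minimizer $u$ for $\mu(Q)$ is unique up to a factor, H\"older continuous on $\overline Q$, and may be taken positive on $\overline Q\setminus\Gamma$. After multiplying $u$ by a constant and dilating $Q$, we may assume that
\begin{equation}\label{eq:pde}
-\Delta_pu=u^{q-1}\ \text{ in }Q,\qquad u=0\ \text{ on }\Gamma,\qquad \partial_\nu u=0\ \text{ on }\partial Q\setminus\Gamma .
\end{equation}
We then call $u$ \emph{normalized}. By reflection and \cite{DB,Lie}, $u$ is $C^1$ up to the open sides and up to right-angled Dirichlet--Neumann vertices, and
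\begin{equation}\label{eq:grad}
\sup_{B_r}|\nabla u|^p\le C\langle|\nabla u|^p\rangle_{B_{2r}}+Cr^{p'}
\end{equation}
on balls meeting at most one side. Where $u>0$ and $\nabla u\neq0$, $u$ is real analytic.

\smallskip\noindent(P2) For $u>0$ and $v\ge0$, the Picone inequality \cite{BrF} and Young's inequality give
\begin{equation}\label{eq:picone}
\frac1p|\nabla v|^p-\frac1p|\nabla u|^p\ge|\nabla u|^{p-2}\nabla u\cdot\nabla\frac{v^q-u^q}{q\,u^{q-1}} .
\end{equation}
If $q<p$, the positive solution of \eqref{eq:pde} is unique. Moreover, two bounded solutions of the equation cannot satisfy $u_1>u_2>0$ on a bounded open set $D\neq\emptyset$ with $u_1-u_2\in W_0^{1,p}(D)$ \cite{DS}.

\smallskip\noindent(P3) Let $Q=\{0<\varphi<\theta,\ \rho<R(\varphi)\}$ in polar coordinates, with $R$ nondecreasing and $\Gamma=\{\rho=R(\varphi)\}$. Then $u$ is nondecreasing in $\varphi$. Indeed, monotone rearrangement in $\varphi$ does not increase $\int|\nabla u|^p$ \cite{Kaw}, and the minimizer is unique.

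\begin{lemma}\label{lem:cut}
Let $Q$ be cut into polygons $Q_i$ whose Dirichlet parts lie in that of $Q$. Then $\mu(Q)\ge\min_i\mu(Q_i)$. If $\mu(Q_i)\ge\mu(Q)$ for all $i$, then $\mu(Q_i)=\mu(Q)$ and $u|_{Q_i}$ is a minimizer on $Q_i$, for all $i$.
\end{lemma}

\begin{proof}
Put $w_i=|Q_i|/|Q|$. Since $p/q\ge1$,
\[
\langle|\nabla u|^p\rangle_Q\ge\sum_iw_i\,\mu(Q_i)^{p/2}\langle u^q\rangle_{Q_i}^{p/q}\ge\min_i\mu(Q_i)^{p/2}\,\langle u^q\rangle_Q^{p/q}.
\]
Under the last hypothesis both inequalities are equalities, and each $\langle u^q\rangle_{Q_i}$ is positive.
\end{proof}

Lemma~\ref{lem:cut} gives ``$\ge$'' in \eqref{eq:cell}. The reflected minimizer of $\Delta_{\pi/N}$ gives ``$\le$''.

\begin{lemma}\label{lem:corner}
Let $V$ be a vertex of a convex polygon. Then
\begin{equation}\label{eq:dyadic}
\int_0\rho\sup_{|z-V|=\rho}|\nabla u(z)|^p\,d\rho<\infty .
\end{equation}
If the two sides at $V$ are of the same type, or if $V$ is an acute Dirichlet--Neumann vertex, then $\nabla u(z)\to0$ as $z\to V$.
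\end{lemma}

\begin{proof}
Summing \eqref{eq:grad} over dyadic annuli gives \eqref{eq:dyadic}. The acute mixed case reduces to the Dirichlet case by reflection. Let $S_r$ be the sector of radius $r$ at $V$. We claim that a $p$-harmonic function $v$ in $S_R$ with homogeneous conditions on both sides satisfies, for some $\delta>0$,
\[
\langle|\nabla v|^p\rangle_{S_r}\le C(r/R)^\delta\langle|\nabla v|^p\rangle_{S_R},\qquad r\le R .
\]
Every sector of opening less than $\pi$ carries a positive $p$-harmonic function $\rho^k\phi(\varphi)$ with $k>1$ that vanishes on the sides \cite{Ar,LS}. In the Dirichlet case we use this function on a slightly wider sector as a barrier, and apply Caccioppoli's inequality. In the Neumann case the conjugate function $v^*$, defined by $\nabla v^*=|\nabla v|^{p-2}\nabla^\perp v$, is $p'$-harmonic, may be taken to vanish on both sides, and satisfies $|\nabla v^*|^{p'}=|\nabla v|^p$. This proves the claim.

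Take $v=u$ on the arc of $S_R$, and put $\Phi(R)=\langle|\nabla u|^p\rangle_{S_R}$. Testing both equations with $u-v$ gives $\langle|\nabla(u-v)|^p\rangle_{S_R}\le\eta\Phi(R)+C_\eta R^{p'}$ for every $\eta>0$. Hence $\Phi(\tau R)\le\frac12\Phi(R)+CR^{p'}$ for a fixed small $\tau$. Thus $\Phi(R)\to0$, and \eqref{eq:grad} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sign}}
Write $z\le z'$ for the coordinatewise order. Call a function \emph{decreasing} if it is nonincreasing for this order.

\medskip\noindent\textbf{Step 1: A fixed right-hand side.}
Let $f\ge0$ be bounded and decreasing on $\Delta$. We show that the solution of $-\Delta_pv=f$ with the mixed boundary conditions is decreasing.

Extend $f$ to the first quadrant by $f(z)=\sup\{f(z'):z\le z'\in\Delta\}$, with $\sup\emptyset=0$. Approximate it boundedly and almost everywhere by decreasing Lipschitz functions $f_j\ge0$. Put $V_j=j^{-1}+j(n_1x+n_2y-a)_+$. Fix a large $L$, and extend $f_j$ and $V_j$ evenly across $y=0$ and $x=L$. Let $D_j$ be smooth strictly convex domains, symmetric in these two lines, which increase to the rhombus $\{|y|<(L-|x-L|)\tan\theta\}$. The problem
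\[
-\operatorname{div}\bigl((j^{-2}+|\nabla v_j|^2)^{(p-2)/2}\nabla v_j\bigr)+V_jv_j=f_j\ \text{ in }D_j,\qquad\partial_\nu v_j=0\ \text{ on }\partial D_j,
\]
has a unique solution $0\le v_j\in C^2(\overline{D_j})$, and it has both symmetries. The convex energies of these problems converge to that of the mixed problem, so $v_j\to v$ in $L^1_{\rm loc}(\Delta)$. It suffices to prove that $w=v_j$ is decreasing on $D^+=\overline{D_j}\cap\{x\le L,\ y\ge0\}$. On the curved boundary of $D^+$ we have $\nu_x\le0\le\nu_y$.

Suppose that $w(z')-w(z)$ has a positive maximum over the pairs $z\le z'$ in $D^+$. We claim that, at a maximizing pair,
\begin{equation}\label{eq:twopoint}
\nabla w(z')=\nabla w(z),\qquad D^2w(z')\le D^2w(z).
\end{equation}
By symmetry, the two lines of reflection impose no constraint on small displacements. If both coordinates of $z'-z$ are positive, then $z$ is a local minimum and $z'$ a local maximum of $w$. Both gradients vanish, by the Neumann condition if the point is on the boundary, and \eqref{eq:twopoint} follows.

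Otherwise, $\xi\mapsto w(z'+\xi)-w(z+\xi)$ has a local maximum at $0$. This gives \eqref{eq:twopoint} if both points are interior. If one is on $\partial D_j$, it gives $\nabla w(z')-\nabla w(z)=s\nu$ with $s\ge0$. There are two cases.
\begin{itemize}
\item If $z'-z$ is horizontal, the boundary point is $z$, and $z'$ is interior. Moving $z'$ alone gives $w_x(z')=0\ge w_y(z')$. Hence $s=w_y(z')\nu_y\le0$.
\item If $z'-z$ is vertical, the boundary point is $z'$, and $z$ is interior. Moving $z$ alone gives $w_y(z)=0\ge w_x(z)$. Hence $s=-w_x(z)\nu_x\le0$.
\end{itemize}
So $s=0$. The Hessian inequality then holds on a half-plane of directions, hence in all directions.

By \eqref{eq:twopoint} and the equation, $(f_j-V_jw)(z')\ge(f_j-V_jw)(z)$. This is impossible, since $f_j(z')\le f_j(z)$, $V_j(z')\ge V_j(z)>0$ and $w(z')>w(z)\ge0$.

\medskip\noindent\textbf{Step 2: The nonlinear problem.}
Let $q<p$. Start from a large constant $u_0$, and solve $-\Delta_pu_{k+1}=u_k^{q-1}$ with the mixed conditions. Each $u_k$ is a decreasing function by Step~1. By comparison $u\le u_{k+1}\le u_k$, so $u_k\to u$ by uniqueness. The case $q=p$ follows by letting $q\uparrow p$, since the minimizers of unit $L^p$ norm converge.\qed

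\subsection{The first variation}
For a normalized minimizer put
\[
\Lambda=\kappa\langle u^q\rangle_Q,\qquad
\cE=\frac1p|\nabla u|^p-\frac1qu^q+\Lambda,\qquad K=2(\kappa/\Lambda)^{2\kappa}.
\]
Let $Y=(\int|\nabla u|^p,\int u^q,|Q|)$ and $\cG(Y)=Y_1^{2/p}Y_2^{-2/q}Y_3^{2\kappa}$, so that $G(Q)=\cG(Y)$. Since $Y_1=Y_2$, at this point
\begin{equation}\label{eq:dG}
d\cG=K\Bigl(\frac1p\,dY_1-\frac1q\,dY_2+\Lambda\,dY_3\Bigr).
\end{equation}

Let $Q$ be a triangular cell, deformed by affine maps with velocity $X$. Pull the quotient back to $Q$. As the minimizer is unique, $G$ is $C^1$ along the deformation. By \eqref{eq:dG}, its derivative is $K\int_QS:DX$, where
\[
S=\cE\,\mathrm{Id}-|\nabla u|^{p-2}\nabla u\otimes\nabla u .
\]
The tensor $S$ is divergence free, because $u$ is stationary under inner variations. Assume that $X$ vanishes at the obtuse base vertex, if there is one. Lemma~\ref{lem:corner} then justifies the divergence theorem, and we obtain Hadamard's formula
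\begin{equation}\label{eq:had}
\frac{\dot G}{K}=\int_{\partial Q\setminus\Gamma}\cE\,X\cdot\nu+\int_\Gamma\Bigl(\Lambda-\frac1{p'}|\nabla u|^p\Bigr)X\cdot\nu .
\end{equation}

\subsection{Traces on the Neumann sides}
In the setting of Proposition~\ref{prop:sign}, with $u$ normalized, put $U(\rho)=u(\rho,0)$ for $0\le\rho\le R=a/n_1$, and $m=|U'|^{p-1}$. Then
\begin{equation}\label{eq:trace}
U\in C^1[0,R],\qquad U'\le0,\qquad U'(0)=U(R)=0,\qquad m'\le U^{q-1},
\end{equation}
the last inequality in the sense of distributions. To prove it, test \eqref{eq:pde} with $\zeta(x)(\delta-y)_+/\delta^2$, where $0\le\zeta\in C_c^\infty(0,R)$. Discard the term containing $u_y$, which has a sign, and let $\delta\to0$.

For a function $U_i$ on $[0,R_i]$ and a constant $\Lambda_i>0$, write
\[
\cE_i=\frac1p|U_i'|^p-\frac1qU_i^q+\Lambda_i,\qquad\cI_i=\int_0^{R_i}\cE_i(\rho)\,(R_i-\rho)\,d\rho .
\]

\begin{lemma}\label{lem:1d}
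Let $U_2$ be positive on $[0,R_2)$ and satisfy \eqref{eq:trace} and $\int_0^{R_2}\cE_2=0$. Then $\cI_2<0$. Suppose also that $R_1\le R_2$, $\Lambda_1\ge\Lambda_2$, and that $U_1\in C^1[0,R_1)$ satisfies $0<U_1\le U_2$. Then $\cI_1\ge\cI_2$, and the inequality is strict if $R_1<R_2$ or $\Lambda_1>\Lambda_2$.
\end{lemma}

\begin{proof}
Write $U=U_2$, $m=|U'|^{p-1}$ and $\Psi(r)=\int_r^{R_2}\cE_2$. We first show that $\Psi\ge0$. Put $t=U(r)$. If $t^q/q\le\Lambda_2$, then $\cE_2\ge0$ on $[r,R_2]$. Otherwise, \eqref{eq:trace} gives
\[
\int_0^r|U'|^p\le\int_0^rU^{q-1}(U-t)\le\int_0^r(U^q-t^q),
\]
and therefore
\[
-\Psi(r)=\int_0^r\cE_2\le\Bigl(\frac1p-\frac1q\Bigr)\int_0^r(U^q-t^q)+r\Bigl(\Lambda_2-\frac{t^q}q\Bigr)\le0 .
\]
Also $\Psi(r)>0$ for $r<R_2$ close to $R_2$. Since $\Psi(0)=0$, we get $\cI_2=-\int_0^{R_2}\Psi<0$.

Now put $\eta=(U^q-U_1^q)/(qU^{q-1})\ge0$ and $\zeta=(R_1-\rho)\eta$. By \eqref{eq:picone},
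\[
(\cE_1-\cE_2)(R_1-\rho)\ge m\zeta'+U^{q-1}\zeta+m\eta+(\Lambda_1-\Lambda_2)(R_1-\rho).
\]
By \eqref{eq:trace}, $\int_0^r(m\zeta'+U^{q-1}\zeta)\ge m(r)\zeta(r)\ge0$ for $r<R_1$. Hence
\[
\cI_1-\frac{R_1^2}2(\Lambda_1-\Lambda_2)\ge\int_0^{R_1}\cE_2\,(R_1-\rho)\,d\rho=-\int_0^{R_1}\Psi=\cI_2+\int_{R_1}^{R_2}\Psi .\qedhere
\]
\end{proof}

\section{Convexity of $g$}\label{sec:convex}

Choose the size $a$ of $\Delta_\theta$ so that the normalized minimizer has $u(O)=1$. Let $W$ be its trace on $OH$ and $U$ its trace on $OA$. We regard both as functions of the distance $\rho$ from $O$, on $[0,a]$ and $[0,R]$ respectively, where $R=a/\cos\theta$, and we extend them by zero. Proposition~\ref{prop:sign} applies with either side on the $x$-axis. So both traces satisfy \eqref{eq:trace}.

Apply \eqref{eq:had} to the dilations centered at $H$, $A$ and $O$. Since $G$ is scale invariant,
\begin{equation}\label{eq:poho}
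\int_{OA}\cE=0,\qquad\int_{OH}\cE=0,\qquad\Lambda=\frac1{|HA|}\int_{HA}\frac1{p'}|\nabla u|^p .
\end{equation}
Since $u_y\le0$, we have $|\nabla u|\le|\nabla u(H)|$ on $HA$, and $\nabla u\to0$ at $A$ by Lemma~\ref{lem:corner}. Thus
\begin{equation}\label{eq:PH}
\frac1{p'}|W'(a)|^p>\Lambda .
\end{equation}
The field $X=(0,y)/(\sin\theta\cos\theta)$ increases $\theta$ at unit rate, and $X\cdot\nu=\rho$ on $OA$. Hence $g\in C^1$, and by \eqref{eq:had} and \eqref{eq:poho},
\begin{equation}\label{eq:gprime}
g'(\theta)=-K\cI,\qquad\cI=\int_0^R\cE\,(R-\rho)\,d\rho\quad\text{along }OA .
\end{equation}

\subsection{Nested traces}
Subscripts $1,2$ now refer to two angles $\theta_1<\theta_2$.

\begin{lemma}\label{lem:nested}
If $\theta_1/\theta_2$ is rational, then $U_1\le U_2$ and $W_2\le W_1$.
\end{lemma}

\begin{proof}
The minimizers on a fixed triangle, normalized by $u(O)=1$, converge uniformly as $q\uparrow p$, and so do the values of $\mu$. We may therefore assume $q<p$.

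\medskip\noindent\textbf{Step 1: Flattening the top.}
On $\Delta_\theta$, with $0<\eps<a$, let $v\ge0$ minimize $\int(\frac1p|\nabla v|^p-\frac1qv^q)$ among functions that vanish on $HA$ and are constant on $\{\rho\le\eps\}$. By \eqref{eq:picone}, $v$ is positive and unique. It therefore depends continuously on $a$, and it is nondecreasing in $\varphi$, as in (P3). It solves \eqref{eq:pde} for $\rho>\eps$, and it is $C^1$ up to the arc $\rho=\eps$ \cite{Lie}.

Functions that are constant near $O$ are dense in $W^{1,p}$. So, as $\eps\to0$, $v$ tends to the positive solution of \eqref{eq:pde}. The convergence is uniform away from $O$ by the H\"older estimates. It is also uniform near $O$. Indeed, comparison with constants and with multiples of $r^{p'}-\max(\rho,\eps)^{p'}$ gives
\[
\min_{\rho=r}v\le v\le\max_{\rho=r}v+Cr^{p'}\qquad\text{for }\rho\le r .
\]
The value at $O$ of the limit is a positive multiple of $a^{p/(p-q)}$. We can thus choose sizes $a_i(\eps)\to a_i$ for which the functions $v_i$ associated with $\theta_i$ equal $1$ on $\{\rho\le\eps\}$. It suffices to prove the lemma for the traces of $v_1$ and $v_2$.

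Let $m_i(\varphi)=-|\partial_\rho v_i|^{p-2}\partial_\rho v_i$ at $\rho=\eps+$. Varying the constant value of $v_i$ shows that $m_i$ has mean $\eps/2$. The function $m_i$ is monotone on $[0,\theta_i]$, and we claim that it is not constant. Otherwise $\nabla v_i\ne0$ on the arc, $v_i$ is analytic up to the arc, and near it $v_i$ equals the radial solution with the same Cauchy data. That solution has nonzero derivative as long as it is positive. By analytic continuation $v_i$ is radial for $\rho<a_i(\eps)$. It then vanishes on the whole arc $\rho=a_i(\eps)$, which is absurd.

\medskip\noindent\textbf{Step 2: Counting nodal domains.}
Choose integers $N_1>N_2$, with $N_2$ even, such that $2N_1\theta_1=2N_2\theta_2=:\Theta$. Consider the flat cone with polar coordinates $\rho\ge0$, $\varphi\in\mathbb R/\Theta\mathbb Z$. By repeated reflection, $v_i$ extends to a regular $N_i$-gon $\Omega_i$ on this cone, centered at the vertex. Extend it by zero outside. For now the relative rotation of $\Omega_1$ and $\Omega_2$ is arbitrary. We study
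\[
d=v_2-v_1\qquad\text{on }\{\rho>\eps\}.
\]
By (P2), no component of $\{d>0\}$ is contained in $\Omega_1$, and no component of $\{d<0\}$ is contained in $\Omega_2$. Both polygons are star-shaped, and $d<0$ on $\Omega_1\setminus\Omega_2$. This has two consequences.
\begin{itemize}
\item[(i)] Each point of $\{d>0\}$ is joined to infinity by a path in $\{d\ge0,\ \rho>\eps\}$.
\item[(ii)] Each component of $\{d<0\}$ meets a closed side $e$ of $\Omega_2$.
\end{itemize}
The side $e$ subtends an angle less than $\pi$, and the part of $\Omega_1$ in the corresponding sector is convex. So $e\cap\{d<0\}=e\cap\Omega_1$ is connected, and $e$ meets at most one component of $\{d<0\}$.

The function $m_i$ has minimal period $\Theta/N_i$, and $m_1,m_2$ have the same mean. Thus $m_2-m_1$ is not identically zero and has no Fourier modes of order less than $N_2$. By the Sturm--Hurwitz theorem \cite{Hur}, such a function changes sign at least $2N_2$ times. Since $d=0$ on the circle $\rho=\eps$, there are $2N_2$ short radial segments issuing from this circle on which $d$ is alternately positive and negative. By (i) and the Jordan curve theorem, the $N_2$ negative segments lie in distinct components of $\{d<0\}$.

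As $\Omega_2$ has only $N_2$ sides, it follows that $\{d<0\}$ has exactly $N_2$ components. Each meets exactly one side, each side meets exactly one of them, and each contains a radial segment issuing from the circle.

\medskip\noindent\textbf{Step 3: Two alignments.}
First put a vertex of each polygon on the ray $\varphi=0$. Then $d$ is even in $\varphi$. A component of $\{d<0\}$ that meets this ray is symmetric, so it meets both some side $e$ and the mirror image of $e$. These sides are distinct because $N_2$ is even. This contradicts Step~2. Hence $d\ge0$ on the ray, which is the first inequality.

Next put the midpoint of a side of each polygon on $\varphi=0$. Let $e$ be that side of $\Omega_2$ and $H_2$ its midpoint. The set $e\cap\{d<0\}$ is nonempty, connected and symmetric, so it contains $H_2$. By Step~2, a path in $\{d<0\}$ joins the circle $\rho=\eps$ to $H_2$. Suppose that $d(z)>0$ at a point $z$ of the ray. Then $z$ lies between the circle and $H_2$. By (i), a path in $\{d\ge0\}$ joins $z$ to infinity. Fold both paths into the half-strip $\{\rho\ge\eps,\ 0\le\varphi\le\Theta/2\}$; this preserves the values of $d$. Their endpoints interlace on the boundary of the half-strip, so the folded paths meet. This is a contradiction. Hence $d\le0$ on the ray, which is the second inequality.
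\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
Let $\theta_1<\theta_2$ have rational ratio. Lemma~\ref{lem:nested} gives $a_2\le a_1$ and $R_1\le R_2$. One of these inequalities is strict, because $a_i=R_i\cos\theta_i$.

We first compare $\Lambda_1$ and $\Lambda_2$. For $0\le t\le1$, define
\[
M(t)=|W_1'|^{p-1},\qquad P(t)=\frac1{p'}|W_1'|^p+\frac1qt^q ,
\]
evaluated at a point where $W_1=t$. The choice of the point is immaterial, since $W_1$ is monotone and $C^1$. By \eqref{eq:trace}, $P$ is nondecreasing, and by \eqref{eq:PH}, $P(0)>\Lambda_1$. Young's inequality gives
\[
\frac1p|W_i'|^p-\frac1qW_i^q\ge M(W_i)|W_i'|-P(W_i),
\]
with equality for $i=1$. Integrate over $[0,a_i]$ and use the second identity in \eqref{eq:poho}. We obtain
\[
\int_0^{a_2}\bigl(\Lambda_2-P(W_2)\bigr)\le-\int_0^1M(t)\,dt=\int_0^{a_1}\bigl(\Lambda_1-P(W_1)\bigr).
\]
Since $W_2\le W_1$, it follows that
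\[
a_2(\Lambda_1-\Lambda_2)\ge\int_{a_2}^{a_1}\bigl(P(W_1)-\Lambda_1\bigr)\ge(a_1-a_2)\bigl(P(0)-\Lambda_1\bigr).
\]
Thus $\Lambda_2\le\Lambda_1$, strictly if $a_2<a_1$. In particular $K_2\ge K_1$.

Lemma~\ref{lem:1d} now applies to $U_1\le U_2$ and gives $\cI_2<\cI_1$. Its first assertion, applied to $U_1$, gives $\cI_1<0$. By \eqref{eq:gprime},
\[
g'(\theta_2)>g'(\theta_1)>0 .
\]
Since $g'$ is continuous, it is positive and strictly increasing on $(0,\pi/2)$. Finally, the test function $a-x$ gives $g(\theta)\le C\tan\theta$, so $g(0+)=0$.\qed

\section{Comparison of a convex cell with a triangle}\label{sec:cells}

Let the base of a cell be $AB$, with angle $\beta$ at $A$ and $\gamma$ at $B$. The main case is that of a non-acute base angle.

\begin{proposition}\label{prop:half}
If $\gamma\ge\pi/2$, then $G(Q)\ge g(\alpha)$.
\end{proposition}

\begin{proof}
Fix such a cell $Q_0$, with opening $\alpha_0<\pi/2$ and $k$ Neumann sides. Put $c=g'(\alpha_0)$ and $b=c\alpha_0-g(\alpha_0)$. By Theorem~\ref{thm:convex}, $b$ and $c$ are positive, and $g(\alpha)\ge c\alpha-b$ for all $\alpha$.

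Let $\mathcal C$ be the class of cells with $\gamma\ge\pi/2$ and at most $k$ Neumann sides. Denote by $\psi_j$ the exterior angles of a cell at the vertices off the base, so that $\sum\psi_j=\pi-\alpha$. For $0<\delta<c/(2\pi)$, put
\[
J(Q)=G(Q)-c\alpha-\delta\sum_j\psi_j^2=G(Q)-c\pi+\sum_j\phi(\psi_j),\qquad\phi(t)=ct-\delta t^2 .
\]
It suffices to prove that $J\ge-b-\delta\pi^2$ on $\mathcal C$, since $\delta\to0$ then gives $G(Q_0)\ge c\alpha_0-b=g(\alpha_0)$. The bound holds for right triangles. Suppose that $\inf_{\mathcal C}J<-b-\delta\pi^2$. We show that the infimum is attained at a right triangle, which is a contradiction.

\medskip\noindent\textbf{Step 1: Existence.}
Take a minimizing sequence with a fixed base of length one. Eventually $G-c\alpha<-b$, so $\alpha\ge b/c$ and $G\le c\pi/2$. Each cell lies in a triangle with the same base and apex angle $\alpha$, so the diameters are bounded. Let $h$ be the height of a cell. Its chords parallel to the Neumann side at $B$ end on the base and have length at most $h/\sin\alpha$. The one-dimensional Poincar\'e inequality and H\"older's inequality give $\mu\ge h^{-2}\sin^2\alpha$. Also $|Q|\ge h/2$. Hence $h$ is bounded below.

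A subsequence therefore converges to a cell $Q$ with at most $k$ Neumann sides. The convex domains are uniformly Lipschitz, so $G$ is lower semicontinuous. In the limit, vertices may merge or fall on $A$ or $B$. Since $\phi$ is increasing and subadditive on $[0,\pi]$, we get $J(Q)\le\inf_{\mathcal C}J$.

Suppose that $Q$ has $\gamma<\pi/2$. Then vertices of total exterior angle at least $\pi/2-\gamma$ have fallen on $B$. So $Q$ has fewer than $k$ Neumann sides, and $J(Q)+\phi(\pi/2-\gamma)\le\inf_{\mathcal C}J$. Cut off a small tip at $B$ by a line perpendicular to the base. The tip has large $\mu$. By Lemma~\ref{lem:cut}, the remaining cell $Q'\in\mathcal C$ has $\mu(Q')<\mu(Q)$, and hence $G(Q')<G(Q)$. Its one new exterior angle is $\pi/2-\gamma$. This gives $J(Q')<\inf_{\mathcal C}J$, which is absurd. Thus $Q\in\mathcal C$ is a minimizer of $J$. Let $u$ be normalized on $Q$.

\medskip\noindent\textbf{Step 2: $Q$ is a triangle.}
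Suppose that $Q$ has Neumann sides $e_1,\dots,e_l$, listed from $A$ to $B$, with $l\ge3$. Let $V_j$ be the common vertex of $e_j$ and $e_{j+1}$. By Lemma~\ref{lem:corner}, $\cE(V_j)=\Lambda-u(V_j)^q/q$. Put
\[
s_j=1\ \text{ if }\cE(V_j)\le0,\qquad s_j=-1\ \text{ if }\cE(V_j)>0 .
\]
Given $t\in\mathbb R^{l-1}$, define affine functions $v_j$ on the lines of the sides $e_j$ by
\[
v_1(A)=0,\qquad v_j(V_j)=t_j,\qquad v_{j+1}(V_j)=s_jt_j\qquad(1\le j<l),
\]
together with one condition at $B$: if $\gamma>\pi/2$ then $v_l(B)=0$, and if $\gamma=\pi/2$ then $v_l$ is constant. Let $Q_\pm$ be obtained by replacing the line of each $e_j$ with the graph of $\pm\eps v_j$ over it, in the outward normal direction. For small $\eps$, both cells belong to $\mathcal C$. Each angle $\psi_j$ changes by exactly opposite amounts in $Q_+$ and $Q_-$, equal to $\pm\eps\dot\psi_j+o(\eps)$. The opening also changes by exactly opposite amounts.

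Extend $u$ by even reflection across each $e_j$. Near $V_j$, use polar coordinates in which $Q=\{0<\varphi<\pi-\psi_j\}$, and take the extension to be $u(\rho,\sigma(\varphi))$. Here $\sigma$ is a Lipschitz retraction of the circle onto $[0,\pi-\psi_j]$ that agrees with the two reflections near the endpoints. The gradient of the extension tends to zero at $V_j$. By the conditions at $A$ and $B$, the extension vanishes on the bases of $Q_\pm$. Let $Y_\pm$ be the triples of integrals, as in \eqref{eq:dG}, of the extension over $Q_\pm$. Then $G(Q_\pm)\le\cG(Y_\pm)$. By continuity of $\nabla u$, and by \eqref{eq:dyadic} at $B$,
\[
Y_\pm=Y\pm\eps\dot Y+o(\eps),
\]
where $\dot Y$ depends linearly on $t$.

Consider $\chi=\mathbf 1_{Q_+}+\mathbf 1_{Q_-}-2\cdot\mathbf 1_Q$. Outside the disks of radius $C\eps$ about the $V_j$, it is supported in slivers along the sides. On each sliver $\chi$ is odd under reflection in the side, while the extension of $u$ is even. So the slivers contribute nothing to $Y_++Y_--2Y$.

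Translating the two sides of a corner of exterior angle $\psi$ outward by $r$ and $r'$ changes its area by two strips and by the quadratic term
\[
\frac{2rr'-(r^2+r'^2)\cos\psi}{2\sin\psi}.
\]
The strips cancel between $Q_+$ and $Q_-$. Hence the integral of $\chi$ over the disk about $V_j$ is $\eps^2c_j+o(\eps^2)$, where
\[
c_j=2t_j^2\,\frac{s_j-\cos\psi_j}{\sin\psi_j}.
\]
It follows that
\begin{equation}\label{eq:second}
Y_++Y_--2Y=\eps^2\sum_jc_j\bigl(0,u(V_j)^q,1\bigr)+o(\eps^2).
\end{equation}
The choice of $s_j$ ensures that $c_j\cE(V_j)\le0$.

Write $\cG(Y)=Y_3\,h(y_1,y_2)$, where $y_i=Y_i/Y_3$ and $h=y_1^{2/p}y_2^{-2/q}$. Since $l-1\ge2$, we can choose $t\ne0$ so that the first variation of $h$ vanishes. That is, $\dot y_1/(py_1)=\dot y_2/(qy_2)=:w$. Then
\[
D^2\cG[\dot Y,\dot Y]=Y_3\,D^2h[\dot y,\dot y]=2(q-p)w^2\,\cG(Y)\le0 .
\]
Taylor's formula, \eqref{eq:dG} and \eqref{eq:second} now give
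\[
J(Q_+)+J(Q_-)-2J(Q)\le\eps^2\Bigl(K\sum_jc_j\cE(V_j)-2\delta\sum_j\dot\psi_j^2\Bigr)+o(\eps^2).
\]
The bracket is negative if $t_j\neq0$ for some $j$ with $s_j=-1$. Otherwise the $v_j$ form a continuous nonzero function of arclength. This function vanishes at $A$, and it either vanishes at $B$ or is constant on $e_l$. So it is not affine, some $\dot\psi_j$ is nonzero, and the bracket is again negative. This contradicts minimality. Thus $Q$ is a triangle $OAB$.

\medskip\noindent\textbf{Step 3: $\gamma=\pi/2$.}
Suppose that $\gamma>\pi/2$. Let $U_1$ and $U_2$ be the traces of $u$ on $OB$ and $OA$, as functions of the distance from $O$. The lengths of these sides satisfy $R_1<R_2$. By (P3), $U_1\le U_2$. Proposition~\ref{prop:sign} applies with $OA$ on the $x$-axis, so $U_2$ satisfies \eqref{eq:trace}. Formula \eqref{eq:had} for the dilation centered at $B$ gives $\int_0^{R_2}\cE_2=0$. By Lemma~\ref{lem:1d}, with $\Lambda_1=\Lambda_2=\Lambda$, we have $\cI_1>\cI_2$.

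Now move $O$ along the circumscribed circle, keeping $A$ and $B$ fixed. The opening does not change, so $G$ is stationary by minimality of $J$. The sides $OB$ and $OA$ rotate about $B$ and $A$ at the same rate, one outward and the other inward. Their normal velocities are $R_1-\rho$ and $-(R_2-\rho)$. Thus \eqref{eq:had} gives $\cI_1=\cI_2$, a contradiction. So $Q$ is a right triangle, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
If a base angle is at least $\pi/2$, then Proposition~\ref{prop:half} and Theorem~\ref{thm:convex} give $G(Q)\ge g(\alpha)>2g(\alpha/2)$.

Otherwise put $\theta'=\pi/2-\beta$ and $\theta''=\pi/2-\gamma$. A line perpendicular to the base cuts $Q$ into two cells $Q'$ and $Q''$, with openings $\theta'$ and $\theta''$, each having a right base angle. Choose the line so that $|Q'|:|Q''|=g(\theta'):g(\theta'')$. By Proposition~\ref{prop:half}, both $\mu(Q')$ and $\mu(Q'')$ are at least $(g(\theta')+g(\theta''))/|Q|$. Lemma~\ref{lem:cut} and Theorem~\ref{thm:convex} give
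\[
G(Q)\ge g(\theta')+g(\theta'')\ge2g(\alpha/2).
\]
The last inequality is strict unless $\beta=\gamma$. For the isosceles triangle, reflection gives equality.
\end{proof}

\section{Polygons and the cell reduction}\label{sec:polygons}

\subsection{The partition}
The next lemma is purely geometric. It is a form of \cite[Lemma~4.3]{Wang} and \cite[Lemma~5.1]{Li}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:partition}
Let $\Omega$ be a simple polygon with $n$ sides, and let $b,\sigma>0$ satisfy $nb+\sigma|\Omega|=2\pi$. Then $\Omega$ can be cut into finitely many cells $Q$, with bases on $\partial\Omega$, whose openings satisfy $\alpha\ge b+\sigma|Q|$.
\end{lemma}

\begin{proof}
A \emph{piece} is a simple polygon $\omega\subset\Omega$ bounded by two arcs $\cD$ and $\cN$ with common endpoints $A,B$. We require that $\cD\subset\partial\Omega$, and that the angles of $\omega$ at the inner vertices of $\cN$ be at most $\pi$. Let $n(\omega)\ge1$ be the number of sides of $\cD$, and let $\tau(\omega)$ be the total turning of $\cN$. Call $\omega$ \emph{good} if
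\[
E(\omega):=\pi-\tau(\omega)-n(\omega)b-\sigma|\omega|\ge0 .
\]
A good piece has $\tau<\pi$. A good piece with $n(\omega)=1$ is a cell of opening $\pi-\tau$, and it satisfies the required inequality.

\medskip\noindent\textbf{Step 1: $\Omega$ can be cut into good pieces.}
Triangulate $\Omega$ by diagonals. Each diagonal bounds two pieces whose values of $E$ add up to zero. Since the dual graph is a tree, there is a triangle $T$ such that the pieces beyond its sides $e_1,e_2,e_3$ are all good. If $e_i$ is a side of $\Omega$, the piece beyond it is empty; we assign to it $n=1$ and $E=\pi-b>0$.

Let $V_i$ be the vertex of $T$ opposite $e_i$. For $z\in T$, let $\omega_i(z)$ be the union of the piece beyond $e_i$ and the triangle spanned by $e_i$ and $z$. Put $E_i(z)=E(\omega_i(z))$. Then $\pi-\tau(\omega_i(z))$ is the angle subtended by $e_i$ at $z$. So $E_i$ is continuous except at the endpoints of $e_i$, and $E_i\ge0$ on the open side $e_i$. Away from the vertices, $E_1+E_2+E_3=0$.

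If $E_i(V_i)\ge0$ for some $i$, use $\omega_i(V_i)$ and the pieces beyond the other two sides. Otherwise let $F_i$ be the closure of $\{E_i\ge0\}$. The sets $F_i$ cover $T$, and $e_i\subset F_i$. By Sperner's lemma they have a common point $z$. Since $V_i\notin F_i$, this point is not a vertex. So the nonempty pieces $\omega_i(z)$ are good.

\medskip\noindent\textbf{Step 2: Reducing $n(\omega)$.}
Let $\omega$ be good, with $n(\omega)\ge2$. We cut it into good pieces with fewer Dirichlet sides; induction then proves the lemma.

If the angle of $\omega$ at $A$ equals $\pi$, transfer the first side of $\cD$ to $\cN$. If it exceeds $\pi$, prolong the first side of $\cN$ beyond $A$ until it meets $\partial\omega$ at a point $z$. As $\tau<\pi$, we have $z\notin\cN$. The chord $Az$ produces two pieces, and both are good, because none of $\tau$, $n$ and the area increases. The piece containing $\cN$ has fewer Dirichlet sides. The other either has fewer, or has angles less than $\pi$ at both $A$ and $z$. The same applies at $B$. We may therefore assume that the angles at $A$ and $B$ are less than $\pi$.

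Suppose that a chord joins an inner vertex $V$ of $\cD$ to an inner point $z$ of $\cN$. It produces pieces $\omega'(z)\ni A$ and $\omega''(z)\ni B$, each with fewer Dirichlet sides. Their turnings add up to $\tau(\omega)+\pi$. So their values of $E$ satisfy
\[
E'(z)+E''(z)=E(\omega)\ge0,
\]
and they are continuous in $z$. Let $C$ be the convex hull of $\cN$.

Assume first that $\cD$ meets $C\setminus\{A,B\}$. Choose a vertex $V\neq A,B$ of $\cD$ in $C$ at maximal distance from the line $AB$. The parallel to $AB$ through $V$ meets $\cN$ at $z_0$ and $z_1$, in this order from $A$. For $z\in\cN$ strictly between them, $Vz$ is a chord of $\omega$. The direction from $z_0$ to $z_1$ lies in the range of directions of $\cN$. So the limit of $\tau(\omega'(z))$ as $z\to z_0$ is at most $\tau(\omega)$. Since $n(\omega')<n(\omega)$, we get $E'>0$ near $z_0$. Similarly $E''>0$ near $z_1$. By continuity, both pieces are good for some $z$.

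Assume next that $\cD\cap C=\{A,B\}$. Triangulate the polygon bounded by $\cD$ and $AB$, and let $ABV$ be the triangle on $AB$. The union of $C$ and $ABV$ is convex, with angles less than $\pi$ at $A$ and $B$. So $Vz$ is a chord for every inner point $z$ of $\cN$. If $\lim_{z\to A}E''(z)\ge0$, cut along $AV$. The piece containing $\cN$ is then good. The other piece is empty, or has $\tau=0$ and is good. Both have fewer Dirichlet sides. If $\lim_{z\to B}E'(z)\ge0$, cut along $BV$ in the same way. In the remaining case $E''<0$ near $A$ and $E''>0$ near $B$. A zero of $E''$ gives two good pieces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write the tangent line to $\alpha\mapsto2g(\alpha/2)$ at $\alpha=2\pi/N$ as $c(\alpha-b)$. By Theorem~\ref{thm:convex}, $c>0$ and $0<b<2\pi/N$. By \eqref{eq:cell}, $G(P_N)=c(2\pi-Nb)$.

Let $\Omega$ have $n\le N$ sides, and apply Lemma~\ref{lem:partition} with $\sigma=(2\pi-nb)/|\Omega|$. By Theorems~\ref{thm:cell} and~\ref{thm:convex}, every cell satisfies
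\begin{equation}\label{eq:chain}
|Q|\,\mu(Q)\ge2g(\alpha/2)\ge c(\alpha-b)\ge c\sigma|Q| .
\end{equation}
Lemma~\ref{lem:cut} gives $\mu(\Omega)\ge c\sigma$, that is,
\[
G(\Omega)\ge c(2\pi-nb)=G(P_N)+(N-n)\,cb .
\]
This proves the inequality.

Suppose that equality holds, and let $u$ be the minimizer on $\Omega$. Then $n=N$. By Lemma~\ref{lem:cut}, equality holds throughout \eqref{eq:chain}, and $u$ restricts to a minimizer on each cell. Thus each cell has $\alpha=2\pi/N$, $\beta=\gamma$ and $|Q|=|\Omega|/N$. In particular there are exactly $N$ cells.

By (P1), $u$ is positive on each closed cell off its base. So a cell meets $\partial\Omega$ only along its base. Hence the $N$ bases are the $N$ sides of $\Omega$, and exactly two cells meet at each vertex. It follows that $\Omega$ is convex and equiangular. Moreover, near each vertex the normal derivative of $u$ vanishes on the bisector, which is a Neumann side of both cells.

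It remains to show that the sides are equal. On a convex domain $\log u$ is concave; see \cite{Sak} for $q=1,p$ and \cite{BMS} for $1\le q\le p$, and approximate the polygon by smooth convex domains. So $\nabla u$ vanishes only at maximum points, and $u$ is analytic in the part of $\Omega$ near the boundary.

Suppose that two adjacent sides satisfy $|VV'|<|VV''|$, and let $z\mapsto z^*$ be reflection in the bisector at $V$. The functions $u(z)$ and $u(z^*)$ solve the same equation and have the same Cauchy data on the bisector near $V$. By analyticity they agree in a one-sided neighborhood of the open side $VV'$. Thus $|\nabla u(z)|=|\nabla u(z^*)|$ on this side. As $z\to V'$, the left-hand side tends to zero by Lemma~\ref{lem:corner}. But $z^*$ tends to an inner point of $VV''$, where $\nabla u\ne0$ by Hopf's lemma \cite{Vaz}. This contradiction shows that $\Omega$ is regular.\qed

\end{document}
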